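# Buying back votes: a short proof that multi-winner voting games have a non-empty TU-core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hatschka proved that the transferable-utility core of a multi-winner voting game is non-empty for every totally separable rule with non-negative scores, and that a core vector can be computed in polynomial time. We give a proof a few lines long that uses no auxiliary result. Buy back scores from the voters until the $k$ winners are tied, then share the winners' remaining score equally. A single inequality shows that no coalition can block, and its equality case shows that the right total is paid out.

## 1. The theorem and what was known

Let $N$ be a set of $n\ge 1$ voters and $C$ a set of $m$ alternatives, and fix a committee size $k$ with $1\le k\le m$. A score-based rule is *totally separable* if its score is additive over both voters and alternatives. Equivalently, there is a matrix $(u_{ic})$, with a row for each voter and a column for each alternative, such that the score of a committee $T\subseteq C$ for a coalition $S\subseteq N$ is the sum of the block $S\times T$:
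$$u(S,T)=\sum_{i\in S}\sum_{c\in T}u_{ic}.$$

For example, suppose voter $i$ approves the set $A_i$. For $c\in A_i$, Approval Voting (AV) has $u_{ic}=1$ and Satisfaction Approval Voting (SAV) has $u_{ic}=1/|A_i|$. Both have $u_{ic}=0$ otherwise. The multi-winner Borda rule is also totally separable.

Each coalition may fill its proportional share of the seats, so its value is
$$v(S)=\max\bigl\{u(S,T): T\subseteq C,\ |T|\le k|S|/n\bigr\}.$$
For a vector $x$ indexed by the voters, write $x(S)=\sum_{i\in S}x_i$. The *transferable-utility core*, or *TU-core*, consists of the vectors $x\in\mathbb R_{\ge0}^N$ such that
$$x(N)=v(N)\qquad\text{and}\qquad x(S)\ge v(S)\ \text{ for all } S\subseteq N.$$

**Theorem** (Chen and Hatschka [4, Theorems 1 and 2]). *If all $u_{ic}\ge0$, then the TU-core is non-empty, and a vector in it can be computed from $(u_{ic})$ in polynomial time.*

Existence holds for real scores. As usual, the running time refers to rational input.

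**Previous proofs.** Chen and Hatschka give two proofs, and I know of no others. The first verifies the condition of the Bondareva–Shapley theorem [3, 6] by means of fractional committees and a linear program. It gives existence only. The second writes down an explicit vector, formula (3) below, and checks the core conditions by calculation.

The non-transferable-utility core of Aziz et al. [1] was recently shown to be non-empty for approval elections by Becker, Greger and Peters [2]. That is a different statement: there, coalitions cannot make side payments, and the chosen committee need not maximize the total score.

**What is new.** The contribution is a simpler proof of the whole theorem. We modify the election until $k$ alternatives tie for first place, a case in which equal division is stable. The proof shows that *every* way of lowering the winners to the $k$-th highest score gives a core vector. One choice recovers the algorithm of [4]. Another gives a bound on denominators that is not in [4].

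**Credit.** The use of the $k$-th highest score as a threshold, and the equal baseline payment derived from it, come from the second proof in [4]. Treating that score as the price of a seat is in the spirit of Owen's dual-price allocations [5]. No result from these papers is used.

## 2. The proof

Let $W$ consist of $k$ columns with the largest sums, breaking ties arbitrarily, and let $t$ be the smallest of these $k$ sums. Lower the entries in the columns of $W$, in any way that keeps them non-negative, until each of these columns sums to $t$. Now no column of the matrix sums to more than $t$. Let $r_i$ be the total removed from row $i$, and pay voter $i$
$$x_i=r_i+\frac{kt}{n}\ \ge 0. \tag{1}$$

A block $S\times T$ has lost at most $r(S)$, the total removed from its rows. It retains at most $t$ in each of its $|T|$ columns. So whenever $|T|\le k|S|/n$, its original sum satisfies
$$u(S,T)\ \le\ r(S)+t\,|T|\ \le\ x(S). \tag{2}$$
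Thus $x(S)\ge v(S)$ for every $S$.

For the block $N\times W$, both inequalities in (2) are equalities: this block lost exactly $r(N)$, and each of its $k$ columns retains exactly $t$. Hence $x(N)=u(N,W)\le v(N)$, and $x$ is in the TU-core.

To compute $x$, sort the column sums to find $W$ and $t$. For each $c\in W$, start with the excess $e=u(N,\{c\})-t$ and go down the column once, subtracting $\min(e,u_{ic})$ from both $e$ and the current entry. Since $t\ge0$, the excess reaches $0$. This takes $O(nm+m\log m)$ arithmetic operations. If $D$ is a common denominator of the scores, all amounts computed are multiples of $1/(nD)$ between $0$ and $u(N,C)$, so they have polynomial length. ∎

## 3. Two ways of lowering the entries

The theorem is now proved. This section records what two particular choices give.

### Proportional lowering

Number the alternatives so that the column sums satisfy $s_1\ge\dots\ge s_m$, and let $t=s_k$. Algorithm 1 of [4] returns
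$$\alpha_i=\frac{kt}{n}+\sum_{c\,:\,s_c>t}\frac{s_c-t}{s_c}\,u_{ic}. \tag{3}$$
(The algorithm sums over $c<k$, but the columns with $s_c=t$ contribute zero.)

This is (1) when each column with $s_c>t$ is lowered by multiplying it by $t/s_c$. So Section 2 also proves that this specific algorithm is correct, which is the form in which Theorem 2 of [4] is stated.

### Lowering by whole units

**Corollary.** *Suppose the scores are non-negative integers, as for AV and Borda, and let $d=n/\gcd(n,k)$. Then the TU-core contains a vector whose entries are all multiples of $1/d$. For all $n$ and $k$ with $\gcd(n,k)>1$, there is an AV election in which no smaller denominator suffices.*

*Proof.* The procedure at the end of Section 2 removes only integer amounts. So $t$ and all $r_i$ are integers, and (1) is a multiple of $1/d$.

For the second claim, let $g=\gcd(n,k)>1$, and let each voter approve $k$ alternatives that nobody else approves. Then $v(S)=\lfloor k|S|/n\rfloor$. Every coalition of $d$ voters has value $k/g$, and it belongs to a partition of $N$ into $g$ such coalitions. Since $v(N)=k$, a core vector pays every coalition of $d$ voters exactly $k/g$.

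As $d<n$, any two voters can each be added to the same set of $d-1$ other voters, so they are paid equally. Hence every voter receives $k/n$, whose denominator in lowest terms is $d$. ∎

**Example** (an election from [4]). Take AV with $k=2$ and the four ballots $\{a\}$, $\{a\}$, $\{a,b\}$, $\{b,c\}$. The column sums are $3,2,1$, so $t=2$. Buy back the first voter's approval of $a$ for one unit. Now $a$ and $b$ are tied, and their remaining score of $4$ is shared equally. This gives the core vector $(2,1,1,1)$. Formula (3) gives $(\frac43,\frac43,\frac43,1)$, which does not meet the corollary's bound $d=2$.

## 4. Comparison with the earlier proofs

Unlike the first proof in [4], the argument needs no Bondareva–Shapley theorem, balanced weights, fractional committees or linear programming. It also yields the algorithm along with existence.

The second proof in [4] is closer to ours. It has four steps, each of which is removed or replaced by the row-and-column count.

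| Step in the second proof of [4] | In Section 2 |
|---|---|
| Divide each winner's surplus by the proportional formula (3). | No formula is needed. The proof uses only that the removed and remaining amounts are non-negative. |
| Split a deviating committee into the alternatives above the threshold and the rest, and treat the parts separately. | There are no cases, because after lowering every column sums to at most $t$. |
| Bound the coalition's payment by a chain of nine equalities and inequalities, passing through the scores of voters outside the coalition. | Count what a block lost by rows and what it retains by columns. |
| Check $x(N)=v(N)$ by a separate calculation. | This is the equality case of (2). |

## References

1. H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman and T. Walsh. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48(2):461–485, 2017.
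2. P. Becker, M. Greger and D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
3. O. N. Bondareva. Some applications of linear programming methods to the theory of cooperative games (in Russian). *Problemy Kibernetiki* 10:119–139, 1963.
4. J. Chen and C. Hatschka. Multi-winner voting games in TU and NTU: When is the core always non-empty? arXiv preprint, May 2026.
5. G. Owen. On the core of linear production games. *Mathematical Programming* 9:358–370, 1975.
6. L. S. Shapley. On balanced sets and cores. *Naval Research Logistics Quarterly* 14:453–460, 1967.
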